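\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcW}{\mathcal{W}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
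\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Hodge decompositions for Lie algebroids beyond $q$-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Van der Leer Dur\'an proved that an elliptic Lie algebroid on a compact manifold with boundary has a Hodge decomposition in degree $q$ if it is $q$-convex. We attach to each non-elliptic boundary point a finite-dimensional Lie algebra with a character, in such a way that $q$-convexity becomes the vanishing of certain cochain spaces. We show that it suffices for the corresponding cohomology groups to vanish. If the kernel of the Levi form is no larger than this Lie algebra, the new condition is also necessary. In that case we determine the whole essential spectrum of the Laplacian and prove that the Neumann operator preserves all Sobolev spaces. As an application, a stable generalized complex manifold has Hodge decompositions in all degrees as soon as its boundary is transverse to the anticanonical divisor.
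\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The solution of the $\delbar$-Neumann problem gives a Hodge decomposition in degree $q$ on every compact complex manifold whose boundary satisfies condition $Z(q)$, a condition on the signs of the eigenvalues of the Levi form (see Folland and Kohn \cite{FK}). By work of H\"ormander \cite{H65,H04}, this condition cannot be relaxed when the Levi form is non-degenerate. Van der Leer Dur\'an \cite{LD} carried the theory over to elliptic Lie algebroids. He defined a Levi form at the non-elliptic boundary points, and proved that the analogue of $Z(q)$, called $q$-convexity, gives a Hodge decomposition in degree $q$. His theorem is the analytic input for the neighbourhood theorems of \cite{BCL}. As soon as there is a single non-elliptic point, however, $q$-convexity fails in some degree. For the log symplectic structure on the ball studied in \cite{LD} it fails in degrees $1$ and $2$, which govern symmetries and deformations.

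In this paper we replace $q$-convexity by a weaker condition. At a non-elliptic point $x$, the relations among the components of the anchor single out a Lie subalgebra $\mfs_x$ of the isotropy algebra. It lies in the kernel of the Levi form and carries a canonical character. The algebroid is $q$-convex when certain cochain spaces of the algebras $\mfs_x$ vanish, and our main theorem states that only the cohomology has to vanish. If the kernel of the Levi form equals $\mfs_x$, we show that the essential spectrum of the Laplacian is the union of the spectra of the finite-dimensional Laplacians of the $\mfs_x$. The cohomological condition is then necessary and sufficient, whereas $q$-convexity is equivalent to compactness of the resolvent. For a larger class, in which the Levi form may degenerate further, our condition characterizes the Hodge decompositions that survive small changes of the boundary. Examples show that the additional hypotheses in these statements cannot be omitted, and that there is no local necessary and sufficient condition in general.

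For generalized complex structures $\mfs_x$ is never zero, and the character can be read off from the canonical bundle. We deduce Hodge decompositions in all degrees, with no assumption on the Levi form, for stable generalized complex manifolds whose boundary is transverse to the anticanonical divisor. The same holds for holomorphic Poisson manifolds whose boundary is transverse to the modular foliation. In particular, this settles the two missing degrees in the example of \cite{LD}.

The classical results on general complexes, such as those of Guillemin and Sternberg \cite{GS} and Rockland \cite{Ro}, concern subelliptic estimates, which depend only on the principal symbol. The decompositions obtained here depend on the lower order terms and in general come with no gain of derivatives. They also differ from the closed range theorems for $\delbar$ under weak forms of $Z(q)$ (e.g.\ \cite{HR}), which use a global weight function. In the analytic category, the influence of lower order terms on the microlocal cohomology of systems with multiple characteristics goes back to Kashiwara, Kawai and Oshima \cite{KKO}. The closest precursor of our method is due to Pym and Schedler \cite{PS}, who use the Batalin-Vilkovisky operator as a homotopy to show that the modular vector field vanishes on the characteristic variety of a holomorphic Poisson manifold. Such information gives finiteness theorems for sheaf cohomology through the theory of elliptic pairs \cite{SS}. Our homotopy operators extend this idea to smooth Lie algebroids, to one degree at a time, and to the $L^2$-theory up to the boundary.

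\medskip
\noindent\textbf{Organization:} In Section 1 we construct the Lie algebras $\mfs_x$ and their characters, state the main result, and give applications and counterexamples. Section 2 contains the analysis, which needs no convexity assumption. It describes where sequences of bounded energy can concentrate, and gives a criterion for tangential regularity. In Section 3 we build homotopy operators out of relations and prove the main result.

\section{Lie algebroids and boundary isotropy}

\subsection{Definitions}

Let $M$ be a compact manifold with boundary and let $L$ be a complex Lie algebroid of rank $l$ on $M$, with anchor $\rho:L\to TM_\C$. We assume throughout that $L$ is \textsl{elliptic}, i.e.\ $\rho(L)+\overline{\rho(L)}=TM_\C$. Let $V$ be a representation of $L$, that is, a vector bundle with a flat $L$-connection $\nabla$. We write
\[
E^q:=\Lambda^qL^\ast\otimes V,\qquad E:=\textstyle\bigoplus_qE^q,\qquad P:=d_L^\nabla,
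\]
and denote by $H^q(L,V)$ the cohomology of $P$ on sections that are smooth up to the boundary.

Fix a Riemannian metric on $M$ and Hermitian metrics on $L$ and $V$. Sobolev spaces and their norms are denoted by $L^2_k$ and $\|\cdot\|_k$. We keep the letter $P$ for the closure of $P$ in $L^2(E)$, which by Friedrichs' lemma is also its maximal extension. Let $P^\ast$ be the Hilbert space adjoint and $P_f^\ast$ the formal adjoint. Since $P^2=0$, the operators
\[
D:=P+P^\ast,\qquad \square:=D^2=PP^\ast+P^\ast P
\]
are self-adjoint. Let $\square_q$ be the part of $\square$ in degree $q$ and put $\mcH^q:=\Ker(\square_q)$. By Lem.\ref{basic} below, $\square_q$ is the Friedrichs extension used in \cite{LD}.

\begin{defn}
We say that $(L,V)$ has a \textsl{Hodge decomposition in degree $q$} if $\mcH^q$ is finite-dimensional and $\Img(\square_q)$ is closed, or equivalently if $0\notin\spec_{\rm ess}(\square_q)$.
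\end{defn}
\noindent In that case there are closed orthogonal decompositions
\[
L^2(E^q)=\mcH^q\oplus\Img(\square_q)=\mcH^q\oplus\Img(P)\oplus\Img(P^\ast),
\]
and a bounded \textsl{Neumann operator} $N$, which vanishes on $\mcH^q$ and inverts $\square_q$ on $\Img(\square_q)$.

Let $r$ be a defining function for $\del M$, negative in the interior. Near $\del M$ we have the corank one subbundle $\CR:=\Ker(dr\circ\rho)\subset L$. A point $x\in\del M$ is \textsl{non-elliptic} if there is a covector $\theta_x\in T^\ast_xM_\C$ with
\[
\theta_x|_{\rho(L_x)}=0,\qquad \Rea\theta_x=dr .
\]
By ellipticity $\theta_x$ is unique, the set $\Sigma$ of non-elliptic points is compact, and $\theta_x$ depends continuously on $x\in\Sigma$. The \textsl{Levi form} at $x\in\Sigma$ is the Hermitian form
\[
\mcL_x(u,v):=\theta_x\big([\overline{\rho(v)},\rho(u)]\big),\qquad u,v\in\CR_x,
\]
computed with any extensions of $u$ and $v$ to sections of $\CR$. These are the definitions of \cite[Sect.1.2]{LD}, with $\theta_x$ used to trivialize the line in which the Levi form takes its values. Another choice of $r$ multiplies $\theta_x$ and $\mcL_x$ by a positive number.

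We denote by $\mcN_x$ the kernel of $\mcL_x$ and by $n(x)$ the number of its negative eigenvalues. In \cite{LD}, $L$ is called \textsl{$q$-convex} if each $\mcL_x$ has at least $l-q$ positive or at least $q+1$ negative eigenvalues. The set of points where this fails is
\[
\Sigma_q:=\{x\in\Sigma\,|\ 0\le q-n(x)\le\dim\mcN_x\}.
\]

\subsection{Relations and their character}

We normalize the symbols of differential operators so that a vector field $v$ has symbol $\zeta\mapsto\zeta(v)$, and we evaluate them on complex covectors. The symbol of a commutator of scalar operators is the Poisson bracket $\{\cdot,\cdot\}$ of their symbols. For a section $w$ of $L$ we put $p_w(\zeta):=\zeta(\rho(w))$.

\begin{defn}
A \textsl{relation} of degree $k\geq0$ on an open set $U\subset M$ is a smooth section $a$ of $S^kTM_\C\otimes L$ over $U$ which, viewed as a fibrewise polynomial map $T^\ast U_\C\to L$, satisfies
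\[
\zeta\big(\rho(a(\zeta))\big)=0\qquad\forall\zeta\in T^\ast U_\C.
\]
For $x\in\Sigma$ we let $\mfs_x\subset L_x$ be the set of values $a(\theta_x)$ of all relations defined near $x$.
\end{defn}

The relations of degree $0$ are the sections of $L$ with zero anchor. Relations of higher degree become important where the rank of the anchor jumps.

Let $a$ be a relation of degree $k$, and let $A$ be a differential operator of order $k$, from sections of $L^\ast$ to functions, with symbol $a$. Then $A\circ d_L$ has order at most $k$, one less than expected. Using its symbol of order $k$ we define
\[
\chi(a):=\sigma_k(A\circ d_L)(\theta_x).
\]
Since $\rho^\ast\theta_x=0$, this does not depend on the lower order terms of $A$.

\begin{lem}\label{relations}
Let $x\in\Sigma$.
\begin{itemize}
\item[i)] If $w$ is a section of $L$ with $w(x)\in\mfs_x$, then $dp_w=0$ at $\theta_x$.
\item[ii)] $\mfs_x$ is a subalgebra of the isotropy Lie algebra $\Ker(\rho_x)$, and $\mfs_x\subset\mcN_x$.
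\item[iii)] $\chi(a)$ depends only on $a(\theta_x)$, and defines a Lie algebra character $\chi_x:\mfs_x\to\C$.
\end{itemize}
\end{lem}
\begin{proof}
If $v$ is a vector field with $\theta_x(v)=1$, then multiplying $a$ by $\zeta(v)$ changes neither $a(\theta_x)$ nor $\chi(a)$. Any two relations can therefore be given the same degree, and $\mfs_x$ is a vector space. Choose a frame $w_i$ of $L$ and write $a=\sum a^iw_i$ and $p_i:=p_{w_i}$. Then $\sum a^ip_i=0$ and $p_i(\theta_x)=0$. Differentiating at $\theta_x$ gives $\sum a^i(\theta_x)dp_i=0$, which is i). Consequently $\rho(w)$ vanishes at $x$ and $\theta_x([\rho(w),v])=0$ for every vector field $v$. Hence $\mfs_x\subset\Ker(\rho_x)\cap\mcN_x$.

The anchor preserves brackets, so for any section $w$ the Lie derivative
\[
w\cdot a=\sum_i\{p_w,a^i\}w_i+a^i[w,w_i]
\]
is again a relation. By i),
\begin{equation}\label{liederiv}
(w\cdot a)(\theta_x)=[w(x),a(\theta_x)]\qquad\text{if }w(x)\in\mfs_x ,
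\end{equation}
which proves ii).

In local coordinates $(y,\zeta)$ the composition formula gives $\chi(a)=\sum_{i,m}\del_{\zeta_m}a^i\,\del_{y_m}p_i$, evaluated at $\theta_x$. Suppose that $a(\theta_x)=0$. After a constant change of frame, those $dp_i$ that are nonzero at $\theta_x$ are linearly independent, and we sum only over these indices. The quadratic term in the Taylor expansion of $\sum a^ip_i=0$ is the identity $\sum da^i\cdot dp_i=0$ of symmetric products. It implies that $da^i=\sum_jc^{ij}dp_j$ with $c^{ij}=-c^{ji}$. Therefore
\[
\chi(a)=\tfrac12\sum c^{ij}\{p_j,p_i\}(\theta_x)=\tfrac12\sum c^{ij}p_{[w_j,w_i]}(\theta_x)=0,
\]
so $\chi_x$ is a well-defined linear form. Finally, the Lie derivative along $w$ commutes with $d_L$, and its commutator with $A$ has symbol $w\cdot a$. Thus $\chi(w\cdot a)=\{p_w,\sigma_k(A\circ d_L)\}(\theta_x)$, which vanishes if $w(x)\in\mfs_x$. By (\ref{liederiv}), $\chi_x$ vanishes on brackets.
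\end{proof}

For $u\in\Ker(\rho_x)$ the operator $\nabla_u$ is an endomorphism of $V_x$. Let $V_x^\chi$ be the representation of $\mfs_x$ on $V_x$ given by $u\mapsto\nabla_u+\chi_x(u)$. We denote its Chevalley-Eilenberg complex by
\[
C^j_x:=\Lambda^j\mfs_x^\ast\otimes V_x,\qquad \delta_x:C^j_x\to C^{j+1}_x .
\]
The metrics on $L$ and $V$ give a Laplacian $\Delta_x:=\delta_x\delta_x^\ast+\delta_x^\ast\delta_x$ on $C_x$. We put
\[
e(x):=\dim\mcN_x-\dim\mfs_x\geq 0,
\]
and call $x$ \textsl{non-degenerate} if $e(x)=0$, i.e.\ if $\mcL_x$ is non-degenerate on $\CR_x/\mfs_x$.

\begin{defn}\label{cohconvex}
The pair $(L,V)$ is \textsl{cohomologically $q$-convex} if for every $x\in\Sigma$
\begin{equation}\label{window}
H^j(\mfs_x,V_x^\chi)=0\qquad\text{whenever}\quad q-n(x)-e(x)\le j\le q-n(x).
\end{equation}
\end{defn}

\begin{rem}
The spaces $C_x^j$ vanish for all $j$ in this range exactly when $x\notin\Sigma_q$. Hence if $L$ is $q$-convex, then $(L,V)$ is cohomologically $q$-convex for every $V$.
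\end{rem}

\subsection{The main result}

\begin{thm}\label{main}
Let $L$ be an elliptic Lie algebroid on a compact manifold $M$ with boundary, let $V$ be a representation of $L$, and let $q\geq0$.
\begin{itemize}
\item[1)] ``Hodge decomposition'': If $(L,V)$ is cohomologically $q$-convex, then it has a Hodge decomposition in degree $q$, and orthogonal projection induces an isomorphism $H^q(L,V)\cong\mcH^q$.
\item[2)] ``Essential spectrum'': If all points of $\Sigma_q$ are non-degenerate, then
\begin{equation}\label{essspec}
\spec_{\rm ess}(\square_q)=\bigcup_{x\in\Sigma_q}\spec\big(\Delta_x|_{C_x^{q-n(x)}}\big).
\end{equation}
In particular, there is then a Hodge decomposition in degree $q$ if and only if $(L,V)$ is cohomologically $q$-convex, and $\square_q$ has compact resolvent if and only if $L$ is $q$-convex.
\item[3)] ``Regularity'': If the hypotheses of 1) and 2) both hold, then $\mcH^q\subset C^\infty(E^q)$, and $N$, $PN$ and $P^\ast N$ are bounded from $L^2_k$ to $L^2_k$ for all $k\in\mathbb{Z}_{\geq0}$. In particular, $\varphi\in\Dom(\square_q)$ is smooth whenever $\square\varphi$ is.
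\item[4)] ``Stability'': Suppose that $(L,V)$ extends to a manifold $M'$ containing $M$ as a domain in its interior. Suppose also that, for all $x\in\Sigma$, every element of $\mcN_x\cap\Ker(\rho_x)$ is the value at $\theta_x$ of a relation defined near $x$ in $M'$. Then $(L,V)$ is cohomologically $q$-convex if and only if there is a Hodge decomposition in degree $q$ on every smooth domain that is sufficiently $C^2$-close to $M$.
\end{itemize}
\end{thm}

The second hypothesis in 4) holds for instance if $\rho$ has constant rank on $M'$, whatever the Levi form is. So the range of degrees in (\ref{window}) cannot be shortened.

\begin{rem}
In the $q$-convex case, the theorem of \cite[Sect.1.4]{LD} also shows that $N$ gains one derivative, and it applies uniformly to all nearby pre-Lie algebroids. Neither statement extends to our setting. By 2), the operator $N$ in 3) is not even compact unless $L$ is $q$-convex. As for deformations, take $L_\ve=T^{0,1}M\oplus\C u$ on the unit ball in $\C^2$, with $u$ a holomorphic section and $\rho(u)=\ve\del_{z_1}$. Let $V$ be the trivial holomorphic line bundle with $\nabla_u=\ve\del_{z_1}+1$. For $\ve=0$, part 1) applies in all degrees. For $\ve\neq0$, the space $\mcH^0$ contains $e^{-z_1/\ve}z_2^k$ for all $k\geq 0$.
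\end{rem}

\subsection{Applications and counterexamples}

We will use the following consequence of Cartan's formula: if a central element of $\mfs_x$ acts invertibly on $V_x^\chi$, then $H^\bullet(\mfs_x,V_x^\chi)=0$. Indeed, its action on $C_x$ is then both invertible and homotopic to zero.

\subsubsection*{Generalized complex structures}

Let $L\subset TM_\C\oplus T^\ast M_\C$ be a generalized complex structure, with twisted de Rham differential $d_H$. We recall the following from \cite{Gu}. The forms annihilated by the Clifford action of $L$ make up the \textsl{canonical line bundle} $K$. We have $\Lambda^\bullet T^\ast M_\C=\bigoplus_kU^k$ with $U^k:=\Lambda^k\overline L\cdot K$, and $d_H$ maps sections of $U^k$ to sections of $U^{k-1}\oplus U^{k+1}$. The formula $\nabla^K_w\kappa:=w\cdot d_H\kappa$ makes $K$ a representation of $L$. Since $L$ is Lagrangian, $\Ker(\rho_x)=L_x\cap T_x^\ast M_\C$ is the annihilator of $\rho(L_x)$. In particular it contains $\theta_x$.

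\begin{prop}\label{gc}
For every $x\in\Sigma$, the covector $\theta_x$ is a central element of $\mfs_x$, and $\chi_x(\theta_x)=-\nabla^K_{\theta_x}$. That is, for every local section $\kappa$ of $K$,
\begin{equation}\label{spinor}
\theta_x\wedge d_H\kappa=-\chi_x(\theta_x)\,\kappa\qquad\text{at }x.
\end{equation}
If $\theta_x$ acts invertibly on $(V\otimes K^\ast)_x$ for all $x\in\Sigma$, then $(L,V)$ is cohomologically $q$-convex for all $q$.
\end{prop}
\begin{proof}
Let $a(\zeta)$ be the $L$-component of $\zeta\in T^\ast M_\C\subset L\oplus\overline L$. As $L$, $\overline L$ and $T^\ast M_\C$ are isotropic for the natural pairing, we have $\zeta(\rho(a(\zeta)))=2\langle\zeta,a(\zeta)\rangle=\langle\zeta,\zeta\rangle=0$. So $a$ is a relation of degree one, and $a(\theta_x)=\theta_x$. For $u,u'\in\Ker(\rho_x)$ and a section $w$ extending $u$, the Courant bracket reduces to the Lie derivative of $u'$ along $\rho(w)$:
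\begin{equation}\label{courant}
[u,u'](v)=-u'([\rho(w),v])\qquad\text{for all vector fields }v.
\end{equation}
By Lem.\ref{relations}i), $[u,\theta_x]=0$ for $u\in\mfs_x$.

Identify $U^1$ with $L^\ast\otimes K$ by the Clifford action, and let $A$ be the component of $d_H$ from $U^1$ to $K$. Its symbol is $a$, and $A\circ\nabla^K=0$ because $d_H^2=0$. In a local trivialization of $K$ we have $\nabla^K=d_L+\gamma$, and the first order symbol of $A\circ\nabla^K$ at $\theta_x$ is $\chi_x(\theta_x)+\gamma(\theta_x)$. This proves (\ref{spinor}). So $\theta_x$ acts on $V_x^\chi$ as it does on $(V\otimes K^\ast)_x$, and the last statement follows.
\end{proof}

Following Cavalcanti and Gualtieri \cite{CG}, $L$ is \textsl{stable} if the degree zero component $f$ of a local generator $\kappa$ of $K$ vanishes transversally. The zero set of $f$ is the \textsl{anticanonical divisor}. For a holomorphic Poisson structure $\sigma$ and a local holomorphic volume form $\Omega$, the \textsl{modular vector field} $Z$ is defined by $\iota_Z\Omega=d\iota_\sigma\Omega$.

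\begin{cor}\label{stable}
In each of the following cases $L$, with trivial coefficients, has a Hodge decomposition in every degree, and $H^\bullet(L)$ is finite-dimensional.
\begin{itemize}
\item[a)] $L$ is stable, and the anticanonical divisor is transverse to $\del M$.
\item[b)] $M$ is a domain in a holomorphic Poisson manifold, $L=T^{0,1}M\oplus\text{graph}(\sigma)$, and $Zr\neq0$ at every boundary point where $\sigma(\del r)=0$.
\end{itemize}
If $\dim_\R M=4$ in case a), then every $x\in\Sigma$ is non-degenerate, with $n(x)=1$ and $\mfs_x=\C\theta_x$.
\end{cor}
\begin{proof}
By Prop.\ref{gc} and Thm.\ref{main} it suffices to show that $\chi_x(\theta_x)\neq0$ for $x\in\Sigma$.

a): From $\theta_x\wedge\kappa=0$ we get $f(x)=0$. The degree two part of (\ref{spinor}) reads $\theta_x\wedge df=-\chi_x(\theta_x)\kappa_2$. The left hand side is nonzero, for otherwise $dr=\Rea\theta_x$ would vanish on the tangent space $\Ker(df)$ of the divisor.

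b): Here $\Sigma$ is the zero set of $\sigma(\del r)$ in $\del M$, and $\theta_x=2\del r$. Take $\kappa=e^{\pm\iota_\sigma}\Omega$, with the sign depending on conventions. The top degree part of (\ref{spinor}) gives $\chi_x(\theta_x)=\pm\theta_x(Z)=\pm2Zr$.

For the last statement, write $\nabla^K\kappa=\gamma\otimes\kappa$. The degree zero part of this equation is $\rho(w)f=\gamma(w)f$. So $u:=df|_x$ lies in $\Ker(\rho_x)$, and $[\theta_x,u]=\gamma(\theta_x)u$ is not a multiple of $\theta_x$. If $u$ were in $\mcN_x$, then by (\ref{courant}) the covector $[u,\theta_x]$ would vanish on $\rho(L_x)+\overline{\rho(\CR_x)}=\Ker(\theta_x)$, a contradiction. Thus $u\notin\mcN_x$, while $\mcL_x(u,u)=0$. The Levi form therefore has signature $(1,1)$ on the plane $\CR_x/\C\theta_x$.
\end{proof}

\begin{ex}
On the unit ball in $\C^{2k+2}$ consider
\[
\sigma=z_1\del_{z_1}\wedge\del_{z_2}+\sum_{i=1}^k\del_{z_{2i+1}}\wedge\del_{z_{2i+2}}.
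\]
It is shown in \cite[Sect.1.2]{LD} that $\Sigma$ is the unit circle in the $z_2$-axis, and that the Levi form has one negative and one zero eigenvalue there. So $L$ is $q$-convex exactly for $q\neq1,2$. By Prop.\ref{gc} all points of $\Sigma$ are non-degenerate, with $\mfs_x=\C\,dz_2$. Since $Z=\pm\del_{z_2}$, we have $\chi_x(dz_2)=\pm1$. Hence there are Hodge decompositions in degrees $1$ and $2$ as well, with the regularity stated in 3). If $dz_2$ has unit length along $\Sigma$, the essential spectrum in these two degrees is $\{1\}$. With coefficients in $K$ it is $\{0\}$, so the Hodge decomposition fails there, although the Levi form is the same.
\end{ex}

\subsubsection*{The hypotheses of parts 2), 3) and 4)}

\begin{ex}
No local condition is equivalent to the Hodge decomposition in general. Let $M$ be the product of a closed disc and an elliptic curve with coordinate $w$, with a flat metric, and let $L=T^{0,1}M$. Let $V$ be the pull-back of a flat unitary line bundle on the curve. If $V$ is trivial, then $\mcH^0$ is infinite-dimensional. If it is not, Fourier expansion along the curve shows that $\del_{\bar w}$ has a bounded inverse. Then $h:=\iota_{\del_{\bar w}}\del_{\bar w}^{-1}$ is bounded and satisfies $Ph+hP=1$, so $\square$ is invertible. The two sets of data, metrics included, are locally isomorphic.
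\end{ex}

In the next two examples $M=\{|z-i|\le1\}\subset\C$, and the given frames of $L$ are unitary and commute. In both cases $\Sigma=\{0\}$, and $V$ is the trivial holomorphic line bundle.

\begin{ex}
Part 4) needs its hypothesis on $\mcN_x\cap\Ker(\rho_x)$. Let $L$ have the frame $\del_{\bar z},u$, with $\rho(u)=z\del_z$ and $\nabla_u=z\del_z+2$. Then $\mcN_0=\CR_0=\C u$, and $\mfs_0=0$ by Lem.\ref{relations}i). So (\ref{window}) fails for $q=0$. Nevertheless every domain that is $C^2$-close to $M$ has a Hodge decomposition in degree $0$. If its boundary avoids $0$, there are no non-elliptic points. Otherwise the domain is convex and contains $0$, and the divergence theorem gives $\Rea((z\del_z+\bar z\del_{\bar z}+2)g,g)\geq\|g\|^2$. Hence $\|g\|\le C\|Pg\|$.
\end{ex}

\begin{ex}
Part 3) needs non-degeneracy. Let $L$ have the frame $\del_{\bar z},u,u'$, with $\nabla_u=\rho(u)=z\del_z$, $\rho(u')=0$ and $\nabla_{u'}=\sqrt3$. Then $u'$ is central in $\mfs_0$ and $\chi_0(u')=0$, so 1) applies in all degrees. We show that $N$ is not bounded on $L^2_5(E^0)$, using the scaling method of Barrett \cite{Ba}.

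Suppose that it is. Let $f$ be a bump function in the interior of $M$, radial about $i$ and with integral $1$. For $\tau\geq1$ put $f_\tau(z):=f(\tau z)$ and $g_\tau(z):=(Nf_\tau)(z/\tau)$. For all smooth $h$ on $\tau M$ we have
\[
\tau^2(\del_{\bar z}g_\tau,\del_{\bar z}h)+(z\del_zg_\tau,z\del_zh)+3(g_\tau,h)=(f,h).
\]
So $g_\tau$, $z\del_zg_\tau$ and $\tau\del_{\bar z}g_\tau$ are bounded in $L^2(\tau M)$, and by assumption so are the fifth derivatives of $g_\tau$. A weak limit $g$ for $\tau\to\infty$ is holomorphic on the upper half plane, with $g,zg'\in L^2$ and $g|_M\in L^2_5\subset C^3$. Take for $h$ the Bergman kernel $k_w(z)=-\pi^{-1}(z-\bar w)^{-2}$, which satisfies $z\del_zk_w=-(2+\bar w\del_{\bar w})k_w$. In the limit we obtain
\[
-w^2g''(w)-3wg'(w)+3g(w)=-\pi^{-1}(w+i)^{-2}.
\]
At $w=0$ the derivative of the left hand side vanishes and that of the right hand side does not, a contradiction.
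\end{ex}

\section{Analysis at the boundary}

\subsection{First order estimates}

By ellipticity, $\xi\mapsto|\rho^\ast\xi|$ is the norm of a Riemannian metric on real covectors. Near $\del M$ we take $-r$ to be the distance to the boundary in this metric, so that $|d_Lr|=1$. Let $w_l$ be the unit section orthogonal to $\CR$ with $\rho(w_l)r=1$. The flow of $\Rea\rho(w_l)$ identifies a collar with $(-r_0,0]\times\del M$, and there
\[
\rho(w_l)=\del_r+iX
\]
for a real vector field $X$ tangent to the level sets of $r$. Over the collar we identify $\CR$ and $V$ unitarily with the pull-backs of their restrictions to $\del M$.

In a boundary chart we choose a unitary frame $w_1,\ldots,w_{l-1}$ of $\CR$ and a unitary frame of $V$. We write $v_j:=\rho(w_j)$, $\iota_j$ for contraction with $w_j$, and $\omega^j$ for exterior multiplication with the dual frame. Scalar operators act on the coefficients in these frames. If $[w_i,w_j]=\sum c^k_{ij}w_k$ and $\nabla_{w_j}=v_j+\Gamma_j$, then
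\begin{equation}\label{local}
P=P_b+\omega^lv_l+\Gamma,\qquad P_b:=\sum_{j<l}\omega^jv_j,\qquad\Gamma:=\sum\omega^j\Gamma_j-\tfrac12\sum c_{ij}^k\omega^i\omega^j\iota_k .
\end{equation}
The formal Laplacian $\Delta:=PP_f^\ast+P_f^\ast P$ is elliptic with scalar principal symbol. Let $Y:=\Dom(D)$, with the graph norm. The smooth elements of $Y$ form the space
\[
\mcD:=\{\varphi\in C^\infty(E)\,|\ \iota_l\varphi=0\text{ on }\del M\}.
\]
On the collar we write $\varphi':=\iota_l\omega^l\varphi$ for the tangential part of $\varphi$.

\begin{lem}\label{basic}
The space $\mcD$ is dense in $Y$, and $\|r\varphi\|_1\le C\|\varphi\|_Y$. If $\varphi$ is supported in a boundary chart, then
\[
\|\iota_l\varphi\|_1+\|v_l\varphi\|+\|P_b\varphi'\|+\|P_b^\ast\varphi'\|\le C\|\varphi\|_Y .
\]
\end{lem}
\begin{proof}
Density is proved as for $\delbar$ in \cite{H65}. We may assume that $\varphi\in Y$ is supported in a boundary chart. By Friedrichs' lemma its tangential mollifications converge to $\varphi$ in $Y$. They lie in $L^2_1$, because the coefficient $\omega^l-\iota_l$ of $\del_r$ in $D$ is invertible. By Green's formula their normal components have trace zero, so they are $L^2_1$-limits of elements of $\mcD$.

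Now let $\varphi\in\mcD$ and let $b$ be $r$ or $\iota_l$. Then $b\varphi$ vanishes on $\del M$ and $[\Delta,b]$ has order one. With $\|\cdot\|_{-1}$ the dual norm of the Dirichlet problem, G\aa rding's inequality gives
\[
\|b\varphi\|_1\le C(\|\Delta b\varphi\|_{-1}+\|\varphi\|)\le C(\|\Delta\varphi\|_{-1}+\|\varphi\|)\le C\|\varphi\|_Y.
\]
Hence $\|\varphi'\|_Y\le C\|\varphi\|_Y$. Up to terms of order zero, $P^\ast\varphi'$ equals $P_b^\ast\varphi'$, and $P\varphi'$ is the sum of the orthogonal terms $P_b\varphi'$ and $\omega^lv_l\varphi'$. This gives the remaining bounds.
\end{proof}

A \textsl{tangential operator} is a smooth family $(A_r)$ of classical pseudodifferential operators on $\del M$ that vanishes for $r$ near $-r_0$, regarded as an operator on $M$. For $x\in\Sigma$ write $\theta_x|_{T\del M}=i\xi_x$. We denote by $\sigma_x(A)\in\End(E_x)$ the principal symbol of $A_0$ at $\xi_x$. For a tangential differential operator this is the value at $\theta_x$ of the symbol used in Sect.1.2.

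Let $\xi\in T^\ast_x\del M$ be real and nonzero, with $\xi(v_j)=0$ for all $j<l$. Then $\xi(X)\neq0$ by ellipticity. If $\xi(X)=1$, then $dr+i\xi$ annihilates $\rho(L_x)$. It follows that the rays through the covectors $\xi_x$, $x\in\Sigma$, are described by
\begin{equation}\label{charset}
\xi\neq0,\qquad\xi(v_1)=\ldots=\xi(v_{l-1})=0,\qquad\xi(X)\geq0 .
\end{equation}

\subsection{Defect measures}

We call a sequence $\varphi=(\varphi_n)$ \textsl{admissible} if it converges weakly to $0$ in $Y$. To avoid passing to subsequences, $\lim$ will denote the limit along a fixed free ultrafilter.

Given $x\in\Sigma$, choose the frame so that $\mcL_x$ is diagonal, with eigenvalues $\lambda_1,\ldots,\lambda_{l-1}$. Let $\omega^-$ be the product of the dual frame elements with $\lambda_j<0$, and identify $\mcN_x^\ast$ with the span of those with $\lambda_j=0$. Put
\[
B_x:=\{\beta\wedge\omega^-\,|\ \beta\in\Lambda^\bullet\mcN_x^\ast\otimes V_x\}\subset E_x,
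\]
and let $\Pi_x$ be the orthogonal projection onto $B_x$. The degree $q$ part $B^q_x$ is nonzero exactly for $x\in\Sigma_q$. The space $B_x$ is the kernel of the non-negative endomorphism
\[
\mfm_x:=\sum_{j,k<l}\mcL_x(w_j,w_k)\,\omega^j\iota_k+\sum_{\lambda_j<0}|\lambda_j|
\]
of $\Ker(\iota_l)$, which is independent of the frame and continuous in $x\in\Sigma$.

The next result is a microlocal form of the basic estimate of \cite{H65} and \cite[Sect.3]{LD}, phrased in terms of the defect measures of G\'erard \cite{Ge} and Tartar \cite{Ta}.

\begin{prop}\label{defect}
For admissible sequences $\varphi$ and $\psi$ there is a unique $\End(E)$-valued measure $\mu=\mu(\varphi,\psi)$ on $\Sigma$ such that
\[
\lim\,(A\varphi_n,\psi_n)=\int_\Sigma\tr\big(\sigma_x(A)\,d\mu\big)
\]
for $A=1$ and for all tangential operators $A$ of order zero. It satisfies $\mu=\Pi\mu\Pi$, and it is non-negative if $\varphi=\psi$.
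\end{prop}
\begin{proof}
By polarization we may assume $\psi=\varphi$, and by density that $\varphi_n\in\mcD$. By Lem.\ref{basic} and Rellich's lemma, $r\varphi_n\to0$ in $L^2$, and $\iota_l\varphi_n\to0$ near $\del M$. Since $\del_r=v_l-iX$, tangential operators of order $-1$ map $Y$ to $L^2_1$, and so send $\varphi_n$ to a null sequence in $L^2$. By interpolation of tangential Sobolev norms, the same holds for every tangential operator of negative order. In a chart such operators also send $P_b\varphi_n'$ and $P_b^\ast\varphi_n'$ to null sequences, because these are bounded in $L^2$ and tend to zero in the tangential norm of order $-2$.

For $A$ of order zero, $\lim(A\varphi_n,\varphi_n)$ thus depends only on the principal symbol of $A_0$. It is non-negative if this symbol is positive definite, as one sees by taking a square root. It is therefore given by a non-negative matrix-valued measure $\mu$ on the cosphere bundle of $\del M$, with values in the endomorphisms of $\Ker(\iota_l)$.

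Let $A$ be a scalar tangential operator of negative order, supported in a chart, with symbol $b$. Put $\gamma_n:=A\varphi_n'$. Then $\gamma_n$, $P_b\gamma_n$ and $P_b^\ast\gamma_n$ tend to zero, and $v_l\gamma_n$ is bounded. Taking $A$ of order $-1$ gives
\[
\int|b|^2\sum_{j<l}|\xi(v_j)|^2\tr d\mu=\lim\big(\|P_b\gamma_n\|^2+\|P_b^\ast\gamma_n\|^2\big)=0 .
\]
From now on let $A$ have order $-\frac12$. The boundary term in Green's formula for $\del_r$ is non-negative, so
\[
\Rea(iX\gamma_n,\gamma_n)\le\Rea(v_l\gamma_n,\gamma_n)+C\|\gamma_n\|^2\to0.
\]
The symbol of $iX$ is $-\xi(X)$, hence $\int|b|^2\xi(X)\tr d\mu\geq0$. As $b$ is arbitrary, $\mu$ is carried by the set (\ref{charset}), which we identify with $\Sigma$.

Fix $x\in\Sigma$ and a frame that diagonalizes $\mcL_x$. The relations $\iota_k\omega^j+\omega^j\iota_k=\delta_{jk}$ give
\[
P_bP_b^\ast+P_b^\ast P_b=\sum_{j<l}v_j^\ast v_j+\sum_{j,k<l}[v_j,v_k^\ast]\,\omega^j\iota_k\ \geq\ G:=\sum_{j,k<l}[v_j,v_k^\ast]\,\omega^j\iota_k-\sum_{\lambda_j<0}[v_j,v_j^\ast].
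\]
Applying this to $\gamma_n$ we find that $\tr(\sigma_y(G)\,d\mu)\le0$ as a measure in $y$ near $x$. Now $\sigma_y([v_j,v_k^\ast])=\theta_y([\overline{v_k},v_j])=\mcL_y(w_j,w_k)$, so $\sigma_y(G)-\mfm_y\to0$ as $y\to x$. Thus for every $\ve>0$ each point has a neighbourhood on which $\tr(\mfm\,d\mu)\le\ve\tr d\mu$. Since $\mfm$ and $\mu$ are non-negative, it follows that $\mfm\,d\mu=0$, and so $\mu=\Pi\mu\Pi$.
\end{proof}

Note that $\mu(\psi,\varphi)=\mu(\varphi,\psi)^\ast$, and that the total variation of $\mu(\varphi,\psi)$ is at most $C\sup_n\|\varphi_n\|\|\psi_n\|$. If one of the two sequences has degree $q$, then the measure is carried by $\Sigma_q$.

At a non-degenerate point every element of $B_x$ occurs. The proof uses Gaussian test forms, as in \cite{H65}.

\begin{lem}\label{gauss}
Let $x$ be non-degenerate and let $\beta\in B_x^q$ be a unit vector. There is an admissible sequence $\varphi$ of degree $q$ with $\|\varphi_n\|=1$, such that $\mu(\varphi,\varphi)$ is the point mass $\beta\beta^\ast$ at $x$.
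\end{lem}
\begin{proof}
Take coordinates $t$ on $\del M$ centred at $x$, and a frame that diagonalizes $\mcL_x$. Regard $\xi_x$ as a constant one-form. Put $z_j:=v_j$ if $\lambda_j>0$ and $z_j:=\overline{v_j}$ if $\lambda_j<0$. Let $\ell_j$ be the sum of the constant vector field $z_j(x)$ and the linear part in $t$ of the function $i\xi_x(z_j)$. Since $\CR$ is involutive and $\mcL_x$ is diagonal, these operators on Euclidean space satisfy
\[
[\ell_j,\ell_k]=i\xi_x([z_j,z_k])=0,\qquad[\ell_j,\ell_k^\ast]=i\xi_x([\overline{z_k},z_j])=|\lambda_j|\delta_{jk}.
\]
After rescaling, the real and imaginary parts of their symbols can be completed to a symplectic basis. So a metaplectic operator conjugates the $\ell_j$ to multiples of standard annihilation operators. Metaplectic operators preserve the class of Gaussians \cite[Ch.4]{Fo}. Hence there is a complex quadratic form $g$, with $\Rea g$ negative definite, such that $\ell_je^g=0$ for all $j$. In other words, $\Phi_0:=i\xi_x\cdot t+g(t)$ satisfies $z_j\Phi_0=O(|t|^2)$ on $\del M$. If $\lambda_j=0$, then $w_j(x)\in\mfs_x$, and Lem.\ref{relations}i) shows that both $v_j\Phi_0$ and $\overline{v_j}\Phi_0$ are $O(|t|^2)$ on $\del M$.

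Put $\Phi:=\Phi_0-irX\Phi_0$. Then $v_l\Phi=O(|r|)$. Since $\xi_x(X)=1$, the function $-\Rea\Phi$ is comparable to $|t|^2+|r|$ near $x$. Let $\varphi_n:=c_nfe^{n\Phi}\beta\in\mcD$, where $f$ is a cut-off function equal to $1$ near $x$, $\beta$ is extended with constant coefficients, and $c_n$ normalizes the $L^2$-norm. We have $\omega^j\beta=0$ if $\lambda_j<0$, and $\iota_j\beta=0$ if $\lambda_j>0$ or $j=l$. By (\ref{local}),
\[
|P\varphi_n|+|P^\ast\varphi_n|\le Cc_n\big(1+n(|t|^2+|r|)\big)e^{n\Rea\Phi},
\]
and the right hand side is bounded in $L^2$. The mass of $\varphi_n$ concentrates at $x$, which proves the lemma.
\end{proof}

\subsection{Tangential weights}\label{weights}

As there is no gain of derivatives, regularity does not follow from the usual induction. We use instead the analytic continuation argument of Combes and Thomas \cite{CT}.

Absorbing the square root of the volume density, we identify the $L^2$-sections over the collar with $L^2((-r_0,0],L^2(\del M,E))$. Then $P=\omega^l\del_r+P_r$ for a family $P_r$ of first order operators on $\del M$. Unitary connections on $\CR|_{\del M}$ and $V|_{\del M}$ induce a connection $\nabla^\del$ on $E|_{\del M}$ for which $\omega^l$ is parallel. The operator $\Lambda_\del:=(1+(\nabla^\del)^\ast\nabla^\del)^{1/2}$ has scalar principal symbol, preserves degrees, and commutes with $\omega^l$ and $\iota_l$. Let $0\le\eta(r)\le1$ be a cut-off function on the collar, equal to $1$ near $r=0$. Define
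\[
W:=\Lambda_\del^{\eta(r)},
\]
extended by the identity to the rest of $M$. This is a self-adjoint operator with $W\geq1$, whose complex powers preserve $\mcD$. For $s\geq0$ let $\mcW_s:=\Dom(W^s)$, and put $\mcW_\infty:=\bigcap_s\mcW_s$. We have $L^2_k\subset\mcW_k$. Conversely, elements of $\mcW_k$ have $k$ tangential derivatives in $L^2$ near $\del M$, and we will use the following standard fact (interior regularity and \cite[Thm.B.2.9]{H85}):
\begin{equation}\label{partial}
\text{if $\varphi\in L^2$ has $k$ tangential derivatives in $L^2$ near $\del M$ and $\Delta\varphi\in L^2_{k-2}$, then $\varphi\in L^2_k$.}
\end{equation}

For $z\in\C$ we have, on smooth sections,
\begin{equation}\label{conj}
W^zPW^{-z}=P+R(z),\qquad R(z)=R_0(z)-z\eta'\,\omega^l\log\Lambda_\del,\qquad R_0(z)=[\Lambda_\del^{z\eta},P_r]\Lambda_\del^{-z\eta}.
\end{equation}
The powers $\Lambda_\del^z$ form a holomorphic family of classical operators of order $z$ \cite{Se}. So $R_0(z)$ is a tangential operator of order zero that depends holomorphically on $z$. The logarithmic term is supported in the interior, so by Lem.\ref{basic} it is compact from $Y$ to $L^2$, as is its formal adjoint. Hence $R(z)$ and its formal adjoint $R(z)^\ast$ are $D$-bounded with relative bound zero.

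\begin{lem}\label{scalar}
Let $x\in\Sigma$, and let $S$ be a scalar tangential operator supported in a chart. Then $[P,S]$ is tangential, of the same order as $S$. Both $\sigma_x([P,S])$ and $\sigma_x(R_0(z))$ are exterior multiplications by elements of $L_x^\ast$ that vanish on $\mfs_x$.
\end{lem}
\begin{proof}
By (\ref{local}), $[P,S]$ equals $\sum_j\omega^j[v_j,S]$ up to lower order terms. The value of the covector $\sum_j\sigma_x([v_j,S])\omega^j$ on $u=\sum_{j<l}u^jw_j(x)\in\mfs_x$ is a Poisson bracket with the symbol of $\sum u^jv_j$. This symbol has a critical point at $\xi_x$ by Lem.\ref{relations}i), so the value is zero. The same computation applies to $\Lambda_\del^z$. It produces the additional terms $[\Lambda_\del^z,\omega^j]v_j$ with $j<l$, whose symbols vanish at $\xi_x$.
\end{proof}

For $s\geq0$ let $P_s:=W^sPW^{-s}$, with domain $W^s\{\varphi\in\mcW_s|\,P\varphi\in\mcW_s\}$. This is a closed differential on $L^2(E)$, unitarily equivalent to $P$ acting in $\mcW_s$. The self-adjoint operator $D_s:=P_s+P_s^\ast$ agrees with $D+R(s)+R(s)^\ast$ on $\mcD$. By the Kato-Rellich theorem its domain is $Y$. More generally, let
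\[
D_{s,z}:=D+R(s+z)+R(s-\bar z)^\ast,\qquad\Dom(D_{s,z})=Y.
\]
This operator equals $W^zD_sW^{-z}$ on $\mcD$. Since the perturbation and its formal adjoint have relative bound zero, its graph norm is equivalent to that of $Y$ and its adjoint is $D_{s,-\bar z}$. Let $Y^q$ be the degree $q$ part of $Y$. We define an operator $Q_{s,z}$ from $Y^q$ to its antidual by
\[
\langle Q_{s,z}\varphi,\psi\rangle:=(D_{s,z}\varphi,D_{s,-\bar z}\psi).
\]
It is norm continuous in $(s,z)$ and holomorphic in $z$. Note that $Q_{s,0}$ is Fredholm exactly when $0$ is not in the essential spectrum of $D_s^2$ in degree $q$. In that case we write $\pi_s$ and $N_s$ for the harmonic projection and the Neumann operator of $D_s^2$ in degree $q$.

\begin{lem}\label{ct}
Suppose that $Q_{s,z}$ has closed image and finite-dimensional kernel for all $z\in[0,\ve]$. Then $\pi_s$, $N_s$ and $D_sN_s$ are bounded on $\mcW_\ve$, and $\Img(\pi_s)\subset\mcW_\ve$.
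\end{lem}
\begin{proof}
For real $t$, the unitary operator $W^{it}$ is an automorphism of $Y$, and $Q_{s,z+it}=W^{it}Q_{s,z}W^{-it}$. Semi-Fredholm operators form an open set. So there are $\lambda_0>0$ and an open vertical strip $\Omega\supset[0,\ve]$ such that $Q_{s,z}-\lambda$ is semi-Fredholm for $z\in\Omega$ and $|\lambda|\le\lambda_0$. We may assume that $Q_{s,0}-\lambda$ is invertible for $0<|\lambda|\le\lambda_0$.

Fix $\lambda$ with $|\lambda|=\lambda_0$. Then $Q_{s,z}-\lambda$ has index zero on $\Omega$, and by the analytic Fredholm theorem it is invertible outside a discrete set. This set is invariant under imaginary translations, so it is empty.

The operators $\pi_s$ and $N_s$ are Cauchy integrals of $(Q_{s,0}-\lambda)^{-1}$ over $|\lambda|=\lambda_0$. Replace $Q_{s,0}$ by $Q_{s,z}$ and $D_s$ by $D_{s,z}$. For each of the three operators $T$ in the statement, this gives a holomorphic family $F(z)$, $z\in\Omega$, of bounded operators on $L^2$, with $F(it)=W^{it}TW^{-it}$. The identity $TW^{-z}=W^{-z}F(z)$ extends from the imaginary axis to $z=\ve$, so $T$ is bounded on $\mcW_\ve$. The last claim follows because $\pi_s$ has finite rank and $\mcW_\ve$ is dense.
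\end{proof}

\section{Proof of the main result}

\subsection{Homotopy operators}

For $x\in\Sigma$, let $\mcB_x\subset\End(E_x)$ be the algebra generated by $\End(V_x)$, all exterior multiplications, and the contractions $\iota_u$ with $u\in\mfs_x$. Covectors that vanish on $\mfs_x$ commute with all generators in the graded sense, so they generate a nilpotent ideal $\mcI_x\subset\mcB_x$.

Restriction of forms makes $C_x$ and $\Lambda^\bullet\mcN_x^\ast\otimes V_x\cong B_x$ into quotient modules of $E_x$. We denote the actions of $b\in\mcB_x$ on them by $b^C$ and $b^B$. They have the following properties.
\begin{itemize}
\item[(a)] The map $b\mapsto b^C$ is onto $\End(C_x)$, and vanishes on $\mcI_x$.
\item[(b)] $b^B=\Pi_xb|_{B_x}$. Indeed, $\mcB_x$ preserves the space of forms divisible by $\omega^-$. It also preserves the orthogonal complement of $B_x$ in this space, which is spanned by the monomials containing some $\omega^j$ with $\lambda_j>0$ or $j=l$. Hence $b\mapsto\Pi_xb|_{B_x}$ is multiplicative, and it agrees with $b^B$ on generators.
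\item[(c)] The filtration of $B_x^q$ by the powers of $\mcI_x$ has the quotients
\[
\Lambda^i(\mcN_x/\mfs_x)^\ast\otimes C_x^{q-n(x)-i},\qquad0\le i\le e(x),
\]
and an element $b$ of degree zero acts on them by $1\otimes b^C$.
\end{itemize}

From now on commutators are graded. Let $\mcA$ be the span of the tangential operators $A$ of order zero, homogeneous in the form degree, such that $[P,A]$ is also tangential of order zero and
\begin{equation}\label{algebra}
\sigma_x(A),\ \sigma_x([P,A])\in\mcB_x,\qquad\sigma_x([P,A])^C=[\delta_x,\sigma_x(A)^C]\qquad\forall x\in\Sigma.
\end{equation}
By the Leibniz rule $\mcA$ is an algebra. It is stable under $[P,\cdot]$, because $P^2=0$ and $\delta_x^2=0$. By Lem.\ref{scalar} it contains all smooth functions with compact support in the collar. For $A\in\mcA$ of degree $k$ we have
\begin{equation}\label{parts}
([P,A]\varphi,\psi)=(A\varphi,P^\ast\psi)-(-1)^k(AP\varphi,\psi)\qquad\forall\varphi,\psi\in Y,
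\end{equation}
since this holds on $\mcD$. The next lemma is the point where the character $\chi_x$ enters.

\begin{lem}\label{onto}
For every $x\in\Sigma$ we have $\sigma_x(\mcA)=\mcB_x$.
\end{lem}
\begin{proof}
We work in a small chart around $x$. Let $S$ be a scalar tangential operator supported in the chart, with $\sigma_x(S)=1$. By Lem.\ref{scalar}, $\sigma_y([P,S])\in\mcI_y$ for all $y\in\Sigma$. It therefore suffices to realize each generator of $\mcB_x$ as the symbol of a tangential differential operator $I$ in the chart, of some order $k$, such that $[P,I]$ is tangential of order $k$ and the symbols of order $k$ satisfy (\ref{algebra}). Then $SI\in\mcA$ for $S$ of order $-k$.

For $\omega^j$ and for a constant endomorphism $c$ of $V$ we take $k=0$. Here (\ref{algebra}) follows from $[P,\omega^j]=d_L\omega^j\wedge$ and $[P,c]=\sum_j\omega^j[\Gamma_j,c]$.

Now let $u=a(\theta_x)$ for a relation $a$ of degree $k$. The covector $\hat\zeta:=\zeta-\zeta(v_l)dr$ depends only on the tangential part of $\zeta$. It annihilates $v_l$ and agrees with $\zeta$ on $\rho(\CR)$. So the $\CR$-component of $a(\hat\zeta)$ is again a relation, with the same value $u$ at $\theta_x$. We may thus assume that $a=\sum_{i<l}a^iw_i$, where the $a^i$ are the symbols of scalar tangential differential operators $A^i$. Put $I:=\sum_{i<l}A^i\iota_i$. By (\ref{local}),
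\[
[P,I]=\sum_{i<l}A^iv_i+\sum_{j\le l,\ i<l}\omega^j\iota_i[v_j,A^i]+[\Gamma,I].
\]
All three terms are tangential of order at most $k$, the first one because $a$ is a relation. We have $[\Gamma,\iota_i]=\Gamma_i+\sum_j\omega^j\iota_{[w_j,w_i]}$. So for $y\in\Sigma$ in the chart and $u_y:=a(\theta_y)$,
\[
\sigma_y(I)=\iota_{u_y},\qquad\sigma_y([P,I])=\chi_y(u_y)+\nabla_{u_y}+\sum_j\omega^j\iota_{(w_j\cdot a)(\theta_y)} .
\]
Both symbols lie in $\mcB_y$, as each $w_j\cdot a$ is a relation. By (\ref{liederiv}) the last sum acts on $\Lambda^\bullet\mfs_y^\ast$ as the coadjoint action of $u_y$. Cartan's formula now gives $\sigma_y([P,I])^C=[\delta_y,\iota_{u_y}]$.
\end{proof}

For $h\in\mcA$ of degree $-1$, let $S_x(h)$ be the endomorphism $1-\sigma_x([P,h])^B$ of $B^q_x$.

\begin{prop}\label{homotopy}
If $(L,V)$ is cohomologically $q$-convex, there is an $h\in\mcA$ of degree $-1$, supported where $\eta=1$, such that $\|S_x(h)\|\le\frac12$ for all $x\in\Sigma$.
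\end{prop}
\begin{proof}
For any $h$ of degree $-1$ the operator $1-[P,h]$ commutes with $P$. Hence $h^{(m)}:=h\sum_{i<m}(1-[P,h])^i\in\mcA$ satisfies $1-[P,h^{(m)}]=(1-[P,h])^m$, and so $S_y(h^{(m)})=S_y(h)^m$.

Fix $x\in\Sigma$. By (a) and Lem.\ref{onto} we can choose $h_x\in\mcA$ of degree $-1$ such that $1-[\delta_x,\sigma_x(h_x)^C]$ is the projection onto $\Ker(\Delta_x)$. This projection vanishes in the degrees (\ref{window}), so $S_x(h_x)$ is nilpotent by (c). Replacing $h_x$ by $h_x^{(m)}$ we may assume that $S_x(h_x)=0$. The function $y\mapsto\|S_y(h_x)\|$ is upper semicontinuous, by (b) and because $B_y$ is the kernel of the continuous family $\mfm_y$. So it is at most $\frac12$ on a neighbourhood $U_x$ of $x$.

Cover $\Sigma$ by finitely many $U_{x_i}$. Choose functions $f_i\geq0$ subordinate to them, supported where $\eta=1$, with $\sum f_i=1$ on $\Sigma$. For $h:=\sum f_ih_{x_i}$, Lem.\ref{scalar} gives
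\[
\sigma_y([P,h])\equiv\sum_if_i(y)\,\sigma_y([P,h_{x_i}])\mod\mcI_y .
\]
Elements of $\mcI_y$ act trivially on the quotients in (c). Therefore $S_y(h)$ has the same eigenvalues as $\sum f_i(y)S_y(h_{x_i})$, whose norm is at most $\frac12$. The matrices $S_y(h)$ thus have bounded size, bounded norm and spectral radius at most $\frac12$. Their powers tend to zero uniformly, and $h^{(m)}$ has the required property for large $m$.
\end{proof}

\subsection{The Hodge decomposition}

\begin{proof}[Proof of Thm.\ref{main} 1)]
\textsl{Step 1: $Q_{s,0}$ is Fredholm for every $s\geq0$.} If not, there is an orthonormal sequence $\varphi_n\in Y^q$ with $P_s\varphi_n\to0$ and $P_s^\ast\varphi_n\to0$. It is admissible, and $\mu:=\mu(\varphi,\varphi)$ has total trace $1$. Let $h$ be as in Prop.\ref{homotopy}. The operators $h_s:=W^shW^{-s}$ and $T_s:=W^s[P,h]W^{-s}$ are tangential of order zero, with the same principal symbols as $h$ and $[P,h]$. As in (\ref{parts}),
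\[
(T_s\varphi_n,\varphi_n)=(h_s\varphi_n,P_s^\ast\varphi_n)+(h_sP_s\varphi_n,\varphi_n)\to0 .
\]
Prop.\ref{defect} and (b) now give the contradiction
\[
1=\lim\,((1-T_s)\varphi_n,\varphi_n)=\int_\Sigma\tr\big(S_x(h)\,d\mu\big)\le\tfrac12 .
\]
For $s=0$ this proves the Hodge decomposition.

\textsl{Step 2: tangential regularity.} We adapt Kohn's method of changing the weight with the Sobolev level \cite{Ko}. By Step 1 and continuity, the hypothesis of Lem.\ref{ct} holds with an $\ve>0$ that is uniform for $s$ in compact intervals. So there are $0=s_0<s_1<\ldots\to\infty$ such that the lemma applies with $s=s_i$ and $\ve=s_{i+1}-s_i$. Put
\[
G_i:=W^{-s_i}P_{s_i}^\ast N_{s_i}W^{s_i},\qquad H_i:=W^{-s_i}\pi_{s_i}W^{s_i}.
\]
These operators are bounded on $\mcW_{s_i}$. Moreover $G_i$ preserves $\mcW_{s_{i+1}}$, and $H_i$ takes values in $\mcW_{s_{i+1}}$. Every closed $\varphi\in\mcW_{s_i}$ of degree $q$ satisfies $\varphi=H_i\varphi+PG_i\varphi$, and $H_i\varphi=0$ if $\varphi$ has a primitive in $\mcW_{s_i}$.

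Let $\eta_1(r)$ be a cut-off function equal to $1$ near the support of $\eta$, and let $F\in C_c^\infty(\R)$ equal $1$ near $0$. Put $J_t:=\eta_1F(t\Lambda_\del)+1-\eta_1$. Suppose that $\psi$ and $P\psi$ lie in $\mcW_s$. Then $J_t\psi$ and $PJ_t\psi$ lie in $\mcW_\infty$, and by Friedrichs' lemma on the level sets of $r$ they converge in $\mcW_s$ to $\psi$ and $P\psi$ as $t\to0$.

Given $\varphi_0\in\mcH^q$, define closed forms
\[
\varphi_{i+1}:=H_i\varphi_i+PJ_{t_i}G_i\varphi_i\in\mcW_{s_{i+1}},
\]
with $t_i$ so small that $\varphi_{i+1}-\varphi_i$ has norm at most $2^{-i}$ in $\mcW_{s_i}$. These differences lie in $\Img(P)$. So the limit is a closed element of $\mcW_\infty$ whose projection to $\mcH^q$ is $\varphi_0$.

Similarly, let $\varphi$ be smooth, closed and orthogonal to $\mcH^q$. Then $\varphi=P\psi_0$ with $\psi_0\in L^2$, and the forms
\[
\psi_{i+1}:=J_{t_i}\psi_i+G_i(\varphi-PJ_{t_i}\psi_i)\in\mcW_{s_{i+1}}
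\]
are primitives of $\varphi$. For sufficiently small $t_i$ they converge to a primitive in $\mcW_\infty$.

\textsl{Step 3: normal regularity.} To conclude that $H^q(L,V)\to\mcH^q$ is bijective, it remains to show the following: if $\psi\in\mcW_\infty$ and $P\psi$ is smooth, then $\psi-P\gamma$ is smooth for some $\gamma\in L^2_1$. The Dirichlet problem for $\Delta$ is self-adjoint and Fredholm, with smooth kernel. So we can solve $\Delta\gamma=P_f^\ast\psi-g$ with $g$ smooth, $\gamma\in L^2_1$ and $\gamma|_{\del M}=0$. Near $\del M$ all tangential derivatives of the right hand side lie in $L^2_{-1}$. By the method of difference quotients, those of $\gamma$ lie in $L^2_1$. Finally,
\[
\Delta(\psi-P\gamma)=P_f^\ast P\psi+Pg
\]
is smooth, so $\psi-P\gamma$ is smooth by (\ref{partial}).
\end{proof}

\subsection{The essential spectrum}

Let $\Sigma^0\subset\Sigma$ be the set of non-degenerate points. The function $\dim\mfs_x$ is lower semicontinuous and $\dim\mcN_x$ is upper semicontinuous. So $\Sigma^0$ is open in $\Sigma$, and relations that give a basis of $\mfs_x$ at $x\in\Sigma^0$ do so at nearby points too. Over $\Sigma^0$ the spaces $B_x\cong C_x$ therefore form a continuous vector bundle, on which $\delta_x$ and $\Delta_x$ are continuous endomorphisms. Here $b^B=b^C$, and $B_x^q$ corresponds to $C_x^{q-n(x)}$.

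We call an admissible sequence \textsl{spectrally bounded} if it lies in the spectral subspace of $\square$ for some bounded interval. Such sequences are preserved by $P$ and $P^\ast$. If $\varphi$ is admissible, then $\varphi_n^R:=\mathbf 1_{[0,R]}(\square)\varphi_n$ is spectrally bounded, and
\begin{equation}\label{cut}
\|\varphi_n-\varphi_n^R\|\le CR^{-1/2}.
\end{equation}

\begin{lem}\label{limit}
If $\varphi$ is spectrally bounded and $\psi$ is admissible, then $\mu(\square\varphi,\psi)=\Delta_x\,\mu(\varphi,\psi)$ on $\Sigma^0$.
\end{lem}
\begin{proof}
By (\ref{cut}) we may assume that $\psi$ is spectrally bounded too. We may also assume that $\varphi$ and $\psi$ have pure degrees $i$ and $j$. Write $\mu:=\mu(\varphi,\psi)$ and
\[
\nu_1:=\mu(\varphi,P^\ast\psi)-\mu\,\delta_x,\qquad\nu_2:=\mu(P\varphi,\psi)-\delta_x\,\mu .
\]
Let $A\in\mcA$ have degree $k=j-i-1$, and let $f$ be a function on the collar whose support meets $\Sigma$ only in $\Sigma^0$. Apply (\ref{parts}) to $fA$ and pass to the limit. By (\ref{algebra}) we obtain
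\[
\int f\tr\Big(\sigma_x(A)^C\,\big(d\nu_1-(-1)^kd\nu_2\big)\Big)=0.
\]
By (a) and Lem.\ref{onto}, near any point of $\Sigma^0$ finitely many symbols $\sigma_x(A)^C$ span all endomorphisms of degree $k$. Hence $\nu_1=(-1)^k\nu_2$. But $\nu_1$ maps degree $j-1$ to degree $i$, and $\nu_2$ maps degree $j$ to degree $i+1$. So both vanish.

Thus $\mu(P\varphi,\psi)=\delta_x\mu(\varphi,\psi)$. Taking adjoints in $\nu_1=0$ and exchanging $\varphi$ and $\psi$ gives $\mu(P^\ast\varphi,\psi)=\delta_x^\ast\mu(\varphi,\psi)$. The lemma follows by combining the two identities.
\end{proof}

\begin{prop}\label{lower}
If $x$ is non-degenerate, then every eigenvalue $\lambda$ of $\Delta_x$ on $C_x^{q-n(x)}$ lies in $\spec_{\rm ess}(\square_q)$.
\end{prop}
\begin{proof}
Let $\beta\in B_x^q$ be a unit eigenvector and let $\varphi$ be the sequence of Lem.\ref{gauss}. Choose $R$ so that $\|\varphi^R_n\|\geq\frac12$, and put $\psi:=(\square-\lambda)\varphi^R$. By the Cauchy-Schwarz inequality, $\lim(A\psi_n,\varphi_n)=0$ whenever $\sigma_x(A)^\ast\beta=0$. So $\mu(\psi,\varphi)$ is a point mass $\gamma\beta^\ast$ at $x$, for some $\gamma\in B_x$. By Lem.\ref{limit},
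\[
\lim\|\psi_n\|^2=\lim\,((\square-\lambda)\psi_n,\varphi_n)=\langle(\Delta_x-\lambda)\gamma,\beta\rangle=0.
\]
Hence a subsequence of $\varphi^R$ is a Weyl sequence for $\lambda$.
\end{proof}

\begin{proof}[Proof of Thm.\ref{main} 2)]
One inclusion in (\ref{essspec}) is Prop.\ref{lower}. Conversely, let $\lambda\in\spec_{\rm ess}(\square_q)$. There is a spectrally bounded orthonormal sequence $\varphi$ of degree $q$ with $(\square-\lambda)\varphi_n\to0$. Its measure $\mu(\varphi,\varphi)$ is nonzero and is carried by $\Sigma_q\subset\Sigma^0$. By Lem.\ref{limit} it satisfies $(\Delta_x-\lambda)\mu(\varphi,\varphi)=0$. So $\lambda$ is an eigenvalue of $\Delta_x$ on $B_x^q$ for some $x\in\Sigma_q$.

The remaining statements follow because $\Ker(\Delta_x)\cong H^\bullet(\mfs_x,V_x^\chi)$, and because the right hand side of (\ref{essspec}) is empty exactly when $\Sigma_q$ is.
\end{proof}

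\subsection{Regularity and stability}

\begin{proof}[Proof of Thm.\ref{main} 3)]
We claim that $Q:=Q_{0,z}$ has closed image and finite-dimensional kernel for every real $z$. If not, there is an admissible sequence $\varphi$ of degree $q$, with $\|\varphi_n\|_Y$ bounded below, such that $Q\varphi_n\to0$ in the antidual of $Y^q$. For large $\lambda$ the form of $Q+\lambda$ is coercive on $Y^q$. Subtracting $(Q+\lambda)^{-1}Q\varphi_n$ from $\varphi_n$ replaces $Q\varphi_n$ by $\lambda(Q+\lambda)^{-1}Q\varphi_n$. So we may assume that $Q\varphi_n\to0$ in $L^2$. Coercivity also shows that $\|\varphi_n\|\geq c>0$ for large $n$.

Put $\gamma_n:=D_{0,z}\varphi_n$. We have $(\gamma_n,D_{0,-z}\psi)=(Q\varphi_n,\psi)$ for all $\psi\in Y$. In degree $q$ this is the definition of $Q$. In the other degrees both sides vanish: for $\varphi,\psi\in\mcD$ of different degrees, $(D_{0,z}\varphi,D_{0,-z}\psi)=(DW^{-z}\varphi,DW^z\psi)=0$ because $P^2=0$. As $D_{0,-z}^\ast=D_{0,z}$, it follows that $\gamma_n\in Y$ and $D_{0,z}\gamma_n=Q\varphi_n$. So $\gamma$ is admissible.

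At $x\in\Sigma_q$ we have $\mcN_x=\mfs_x$, and hence $\Pi_x\sigma_x(R_0(\pm z))\Pi_x=0$ by Lem.\ref{scalar}. The logarithmic term in (\ref{conj}) and its adjoint are compact on $Y$. Prop.\ref{defect} therefore gives
\[
\lim\,((D_{0,\pm z}-D)\alpha_n,\beta_n)=0
\]
for any admissible sequences $\alpha$ and $\beta$ with $\alpha$ of degree $q$. Applying this twice,
\[
0=\lim\,(\gamma_n,D_{0,-z}\varphi_n^R)=\lim\,(D_{0,z}\varphi_n,D\varphi_n^R)=\lim\,(D\varphi_n,D\varphi_n^R)=\lim\|D\varphi^R_n\|^2.
\]
For large $R$ we have $\|\varphi_n^R\|\geq c/2$ by (\ref{cut}). Then $0\in\spec_{\rm ess}(\square_q)$, which contradicts part 1). This proves the claim.

Now Lem.\ref{ct} applies with $s=0$ and $\ve=k$ for every $k$. It shows that $\mcH^q\subset\mcW_\infty$, so $\mcH^q\subset C^\infty$ by (\ref{partial}). For $f\in L^2_k$ it also shows that $Nf$ and $DNf$ lie in $\mcW_k$. Moreover
\[
\Delta Nf=f-\pi_0f\in L^2_k,\qquad\Delta DNf=(P+P_f^\ast)f\in L^2_{k-1}.
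\]
By (\ref{partial}), $Nf$ and $DNf$ lie in $L^2_k$, and the closed graph theorem gives boundedness. The last statement follows from $\varphi=N\square\varphi+\pi_0\varphi$.
\end{proof}

\begin{proof}[Proof of Thm.\ref{main} 4)]
The hypothesis implies that $\mfs_x=\mcN_x\cap\Ker(\rho_x)$ for all $x\in\Sigma$.

Suppose that $(L,V)$ is cohomologically $q$-convex on $M$. Let $M_i\to M$ in $C^2$, and let $x_i\in\del M_i$ be non-elliptic. After passing to a subsequence, $\theta_{x_i}\to\theta_x$ for some $x\in\Sigma$, and the Levi forms converge. For large $i$,
\[
\dim\mfs_{x_i}\le\dim(\mcN_{x_i}\cap\Ker(\rho_{x_i}))\le\dim\mfs_x .
\]
So relations that give a basis of $\mfs_x$ also give a basis of $\mfs_{x_i}$, and in these bases $\delta_{x_i}\to\delta_x$. The Levi form at $x_i$ has at least as many positive and as many negative eigenvalues as $\mcL_x$. Hence the range of degrees (\ref{window}) for $x_i$ is contained in that for $x$. Exactness in a given degree is an open condition on finite-dimensional complexes, so (\ref{window}) holds at $x_i$ for large $i$. It follows that all domains close to $M$ are cohomologically $q$-convex, and part 1) applies to them.

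Conversely, suppose that $H^j(\mfs_x,V_x^\chi)\neq0$, where $j=q-n(x)-m$ and $0\le m\le e(x)$. Consider the domain defined by $r+\ve g$, with $g$ a real function such that $g(x)=0$ and $dg|_x=0$. This does not change $\theta_x$ or $\CR_x$. To first order at $x$, a section $u$ of $\CR$ has to be replaced by $u-\ve(\rho(u)g)w_l$. Since $\theta_x(v_l)=0$ and $\theta_x(\overline{v_l})=2$, the new Levi form is
\[
\mcL_x(u,v)+2\ve\,\text{Hess}_x(g)\big(\rho(u),\overline{\rho(v)}\big).
\]
The anchor identifies $\mcN_x/\mfs_x$ with a subspace $U\subset T_xM_\C$. Complete a real basis of $U\cap\overline U$ to a basis of $U$. The real basis vectors, together with the real and imaginary parts of the other ones, are linearly independent. We can therefore choose $g$ so that the second term is diagonal in this basis, with $m$ negative and $e(x)-m$ positive entries. For small $\ve>0$ the new Levi form has kernel $\mfs_x$ and $n(x)+m$ negative eigenvalues. So $x$ is a non-degenerate point of the new domain, with the same Lie algebra and the same character. By Prop.\ref{lower} this domain has no Hodge decomposition in degree $q$.
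\end{proof}

\end{document}
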